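\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{mathptmx}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}

\def\EE{{\mathcal E}}

\begin{document}

\title{Hamiltonian cycles in gapfree graphs of toughness $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $3/2$-tough gapfree (that is, $2K_2$-free) graph on at least three vertices is Hamiltonian. The constant $3/2$ is best possible, and it improves the bound $2$ of Ota and Sanka. The main step is an edge addition theorem: in a $t$-tough gapfree graph on $n$ vertices, with $t\geq1$, adding edges between vertices of degree greater than $tn/((t+1)(2t-1))$ does not affect Hamiltonicity. For $t=3/2$ the remaining vertices are independent, which reduces the problem to split graphs.
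\end{abstract}

\maketitle

\section*{Introduction}

A graph is \emph{Hamiltonian} if it has a cycle through all of its vertices. Deleting $k\geq1$ vertices from a Hamiltonian graph leaves at most $k$ components. Chv\'atal \cite{Ch} asked whether a quantitative form of this necessary condition is also sufficient. Let $G$ be a finite simple graph, and write $c(G)$ for its number of components. We say that $G$ is \emph{$t$-tough} if
\[
|S|\geq t\cdot c(G-S)\qquad\text{for every } S\subseteq V(G)\text{ with } c(G-S)\geq2.
\]
Chv\'atal conjectured that, for some constant $t$, every $t$-tough graph on at least three vertices is Hamiltonian. Bauer, Broersma and Veldman \cite{BBV} showed that such a constant would have to be at least $9/4$. The conjecture has been verified for several classes of graphs, but the best constant is known for few of them.

We consider \emph{gapfree}, or \emph{$2K_2$-free}, graphs: those in which some edge joins each pair of disjoint edges. They also arise in commutative algebra, where they are exactly the graphs whose edge ideals have a power with a linear resolution \cite{DG,Ha}. The class contains the complements of chordal graphs. In particular, it contains the \emph{split graphs}, whose vertices can be partitioned into a clique and an independent set.

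For split graphs the answer is known. Kratsch, Lehel and M\"uller \cite{KLM} proved that toughness $3/2$ suffices, and examples going back to \cite{Ch} show that no smaller constant does. This raises the question of whether the threshold remains $3/2$ for all gapfree graphs. We show that it does.

\begin{maintheorem}\label{t:main}
Every $3/2$-tough gapfree graph on at least three vertices is Hamiltonian. The constant $3/2$ cannot be replaced by a smaller one.
\end{maintheorem}

Broersma, Patel and Pyatkin \cite{BPP} established Chv\'atal's conjecture for gapfree graphs with the constant $25$. Shan \cite{Shan} lowered it to $3$. Ota and Sanka \cite{OS} lowered it to $2$, as conjectured by Gao and Pasechnik, and this is the best bound known to us. Two weaker conclusions were known at toughness $3/2$: there is a $2$-factor \cite{OS}, and there is a spanning closed trail of maximum degree at most $4$ \cite{CESS}.

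Our approach has a parallel in the work of Erey, H\`a, Hibi, Kara and Morey \cite{EHHKM} on linear quotients of powers of edge ideals. They prove a preservation theorem for adding an edge to a gapfree graph \cite[Theorem~1.11]{EHHKM} and use it to reduce their problem to graphs that can be handled directly. Their proof sorts products of edges by the least number of copies of the new edge that they require. It then exchanges such a copy for an old edge, using the fact that the neighbors of any one edge cover all the edges. We apply the same covering fact to Hamiltonian cycles in place of products of edges, and obtain the following preservation theorem. For $t\geq 1$, set
\[
\theta(t)=\frac{t}{(t+1)(2t-1)}.
\]

\begin{maintheorem}\label{t:add}
Let $t\geq1$, and let $G$ be a $t$-tough gapfree graph on $n\geq3$ vertices. Let $G^+$ be obtained from $G$ by adding any number of edges, each joining two vertices whose degrees in $G$ exceed $\theta(t)n$. If $G^+$ is Hamiltonian, then so is $G$.
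\end{maintheorem}

For comparison, the closure theorem of Bondy and Chv\'atal \cite{BC} allows the addition of an edge whose ends have degree sum at least $n$. When $t=3/2$, Theorem~\ref{t:add} needs only that both ends have degree greater than $3n/10$. This is low enough to turn $G$ into a split graph.

Several ingredients come from earlier work on Hamiltonian cycles. Covering the vertices of small degree first and absorbing the others afterwards is the strategy of \cite{BPP,Shan}. That strategy rests on the observation that a vertex of degree greater than $n/(t+1)-1$ can be added to any cycle of a $t$-tough graph (compare \cite{BBHV}). For $t=3/2$ this threshold is about $2n/5$, which is too large for our purpose. We lower it to $3n/10$ by combining a version of Woodall's Hopping Lemma \cite{W} with insertable vertices, a device used in \cite{A,OS}. The new point is that in a gapfree graph the successors and the predecessors produced by hopping together form an independent set, after at most three vertices are discarded.

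Section~\ref{s:add} shows how to remove new edges from a Hamiltonian cycle, and reduces Theorem~\ref{t:add} to a degree bound for vertices outside a maximal cycle (Proposition~\ref{p:maximal}). Section~\ref{s:maximal} proves this bound. Section~\ref{s:main} carries out the reduction to split graphs and completes the proof of Theorem~\ref{t:main}. Section~\ref{s:future} lists some questions.

\section{Adding new edges to a gapfree graph}\label{s:add}

Throughout, $n=|V(G)|\geq3$. We write $N(x)$ for the set of neighbors of a vertex $x$ in $G$ and $d(x)=|N(x)|$. For a set $F$ of vertices, $N(F)=\bigcup_{x\in F}N(x)$. A cycle is \emph{maximal} if its vertex set is not properly contained in the vertex set of another cycle.

If $t\geq1$, then a $t$-tough graph is $2$-connected. Deleting the complement of an independent set shows that, in a $t$-tough graph,
\begin{equation}\label{e:independent}
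n\geq (t+1)|Z|\qquad\text{for every independent set $Z$ with $|Z|\geq2$.}
\end{equation}
We use gapfreeness in the following standard form.

\begin{lemma}\label{l:cover}
If $xy$ is an edge of a gapfree graph $G$, then $V(G)\setminus(N(x)\cup N(y))$ is independent.
\end{lemma}

\begin{proof}
This set contains neither $x$ nor $y$. An edge inside it would be disjoint from $xy$ and not joined to $xy$.
\end{proof}

Deleting the new edges from a Hamiltonian cycle of $G^+$ leaves a family of paths in $G$. The next lemma reconnects these paths with old edges, at the possible cost of their ends.

\begin{lemma}\label{l:link}
Let $G$ be a $2$-connected gapfree graph and let $L\subseteq V(G)$. Suppose that $L$ is covered by pairwise disjoint paths, none of which has an end in $L$. Then some cycle of $G$ contains $L$.
\end{lemma}

\begin{proof}
Any two vertices of a $2$-connected graph lie on a cycle, so we may assume that $|L|\geq3$. Choose such a family with as few paths as possible. Each of its paths meets $L$, and hence has at least three vertices.

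Suppose that the family contains two paths $A$ and $B$. Let $a$ be an end of $A$, with neighbor $a'$ on $A$. Let $b$ be an end of $B$, with neighbor $b'$ on $B$. Some edge $e$ joins $\{a,a'\}$ to $\{b,b'\}$. Delete $a$ if $a'\in e$, delete $b$ if $b'\in e$, and connect the two paths by $e$. No vertex of $L$ is lost, and the ends of the new path are the other ends of $A$ and $B$. This contradicts the choice of the family.

Thus the family consists of one path, which has at least $|L|+2\geq5$ vertices. Its first and last edges are disjoint. The same operation applied to these two edges gives a cycle containing $L$.
\end{proof}

The ends lost in this process are recovered by the following proposition, which we prove in Section~\ref{s:maximal}.

\begin{proposition}\label{p:maximal}
Let $t\geq1$, let $G$ be a $t$-tough gapfree graph, and let $C$ be a maximal cycle of $G$. Then $d(v)\leq\theta(t)n$ for every vertex $v\notin V(C)$.
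\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:add}, assuming Proposition~\ref{p:maximal}]
Set $L=\{x\in V(G): d(x)\leq\theta(t)n\}$ and take a Hamiltonian cycle of $G^+$. We may assume that it uses a new edge. Deleting its new edges leaves disjoint paths of $G$ that cover $V(G)$. Every end of these paths lies on a new edge, so it is not in $L$. By Lemma~\ref{l:link}, some cycle of $G$ contains $L$. Hence some maximal cycle $C$ of $G$ contains $L$. By Proposition~\ref{p:maximal}, $C$ also contains every vertex outside $L$.
\end{proof}

\section{Vertices outside a maximal cycle}\label{s:maximal}

We prove Proposition~\ref{p:maximal} by constructing a large independent set from a vertex that the cycle misses. We first control the components outside a cycle.

\begin{lemma}\label{l:component}
Let $G$ be a $1$-tough gapfree graph, let $C$ be a cycle, and let $D$ be a component of $G-V(C)$. Suppose that no two consecutive vertices of $C$ both have a neighbor in $D$. Then $D$ is a single vertex.
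\end{lemma}

\begin{proof}
Suppose that $D$ contains an edge $xy$. Let $S$ be the set of vertices of $C$ with a neighbor in $D$, and set $T=V(G)\setminus(V(D)\cup S)$. No vertex of $T$ has a neighbor in $D$, so $T$ is independent by Lemma~\ref{l:cover}. Therefore $c(G-S)=|T|+1$. By hypothesis, $S$ contains at most half of the vertices of $C$. Hence $T\neq\emptyset$ and $|T|\geq|S|$, which contradicts $1$-toughness.
\end{proof}

\begin{setting}\label{setting}
Let $t\geq1$, let $G$ be a $t$-tough gapfree graph, let $C$ be a maximal cycle, and let $v\notin V(C)$. Orient $C$, and write $x^+$ and $x^-$ for the successor and predecessor of $x\in V(C)$. We write $C[a,b]$ for the path that follows $C$ forward from $a$ to $b$.

Set $Y_0=\{v\}$. For $j\geq1$, define
\[
X_j=N(Y_{j-1}),\qquad Y_j=\{v\}\cup\{y\in V(C): y^-,y^+\in X_j\}.
\]
Let $\EE_j$ be the set of edges of $C$ with an end in $Y_j$. The sequences $(X_j)$, $(Y_j)$ and $(\EE_j)$ are increasing, and $\EE_0=\emptyset$.
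\end{setting}

Since $C$ is maximal, every component of $G-V(C)$ satisfies the hypothesis of Lemma~\ref{l:component}. Thus
\begin{equation}\label{e:outside}
V(G)\setminus V(C)\ \text{ is independent.}
\end{equation}

The next lemma is a form of the Hopping Lemma \cite{W}. Woodall's version concerns a longest cycle, whereas our cycle is only maximal, so we give a full proof.

\begin{lemma}\label{l:hop}
In Setting~\ref{setting}, the following statements hold for every $j\geq1$.
\begin{enumerate}[\rm(a)]
\item Let $R$ be a path in $G-v$ that has two distinct ends in $X_j$ and contains every edge of $\EE_{j-1}$. Then there is a cycle with vertex set $V(R)\cup\{v\}$, each of whose edges belongs to $R$ or has an end in $Y_{j-1}$.
\item We have $X_j\subseteq V(C)$, and no two vertices of $X_j$ are consecutive on $C$. In particular, $X_j\cap Y_j=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
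We use induction on $j$. For $j=1$, statement (a) follows by joining both ends of $R$ to $v$. Statement (b) follows from \eqref{e:outside} and the maximality of $C$.

Let $j\geq2$ and set $Y'=Y_{j-1}\setminus Y_{j-2}$, a subset of $V(C)$. Every vertex of $X_j\setminus X_{j-1}$ has a neighbor in $Y'$. By induction, $X_{j-1}\cap Y_{j-1}=\emptyset$. This gives the following observation.

\medskip\noindent
$(\ast)$ For $y\in Y'$, both edges of $C$ at $y$ lead to vertices of $X_{j-1}$, and neither belongs to $\EE_{j-2}$.

\medskip\noindent
\textbf{Proof of (a).}
Let $a$ and $b$ be the ends of $R$. Suppose that $a\notin X_{j-1}$, and choose $y\in Y'$ adjacent to $a$. Both edges of $C$ at $y$ lie on $R$. Let $a'\in X_{j-1}$ be the neighbor of $y$ on $R$ in the direction of $a$. Replacing $ya'$ by $ya$ gives a path $R'$ with ends $a'$ and $b$. If $a\in X_{j-1}$, set $R'=R$.

Now suppose that $b\notin X_{j-1}$, and choose $z\in Y'$ adjacent to $b$. The edge of $R'$ that leaves $z$ in the direction of $b$ is an edge of $C$. Indeed, if the first replacement was made at $y=z$, then it did not change this edge. In every other case, both edges of $C$ at $z$ still lie on $R'$. Replace this edge by $zb$. By $(\ast)$, the new end lies in $X_{j-1}$.

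We have obtained a path on $V(R)$ with both ends in $X_{j-1}$. It contains $\EE_{j-2}$ by $(\ast)$, and each added edge has an end in $Y_{j-1}$. Statement (a) for $j-1$ now gives the required cycle.

\medskip\noindent
\textbf{Proof of (b).}
We first show that $N(y)\subseteq V(C)$ for $y\in Y'$. By $(\ast)$, statement (a) for $j-1$ applies to the path $C-y$. It gives a cycle $C'$ with vertex set $(V(C)\setminus\{y\})\cup\{v\}$, each of whose edges belongs to $C$ or has an end in $Y_{j-2}$. Let $D$ be the component of $G-V(C')$ containing $y$. By \eqref{e:outside}, $D$ is a star with center $y$, possibly without edges.

Suppose that the two ends of an edge $e$ of $C'$ have neighbors $w$ and $w'$ in $D$, respectively. If $w\neq w'$, or if $w=w'=y$, then the path from $w$ to $w'$ in $D$ contains $y$. Inserting this path at $e$ gives a cycle containing $V(C)\cup\{v\}$. If instead $w=w'\neq y$, then $w\notin V(C)$. By induction $w\notin X_{j-1}$, so $w$ has no neighbor in $Y_{j-2}$. Hence $e$ is an edge of $C$, and $w$ can be inserted into $C$. Both cases contradict the maximality of $C$.

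Lemma~\ref{l:component}, applied to $C'$, therefore gives $D=\{y\}$. Also, $y$ is not adjacent to $v$, since $y\notin X_{j-1}$. Thus $N(y)\subseteq V(C)$, and it follows that $X_j\subseteq V(C)$.

Next we show that $Y_{j-1}$ is independent. Suppose that $y,z\in Y_{j-1}$ are adjacent. Neither lies in $Y_{j-2}$, since the other would then lie in $X_{j-1}$. So $y,z\in Y'$. Delete $y^-y$ and $z^-z$ from $C$, and add $yz$. The result is a path on $V(C)$ from $y^-$ to $z^-$. By $(\ast)$, statement (a) for $j-1$ applies to it and gives a cycle on $V(C)\cup\{v\}$, a contradiction. Hence $X_j\cap Y_{j-1}=\emptyset$.

Finally, suppose that $x,x^+\in X_j$. Then the edge $xx^+$ is not in $\EE_{j-1}$. Statement (a) for $j$, applied to the path obtained by deleting this edge from $C$, contradicts the maximality of $C$. This proves (b).
\end{proof}

Set $X=\bigcup_jX_j$ and $Y=\bigcup_jY_j$. Then $N(Y)=X\subseteq V(C)$, and $Y$ is independent. Deleting $X$ from $C$ leaves exactly $|X|$ paths, which we call \emph{segments}. The segments with one vertex are the elements of $Y\setminus\{v\}$, and we call the other segments \emph{long}. A vertex of a long segment is not in $X\cup Y$, and it has no neighbor in $Y$.

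A \emph{closing path} is a path with vertex set $V(C)$ that has both ends in $X$ and contains every edge of $C$ incident with $Y$. By Lemma~\ref{l:hop}(a) for large $j$, and by the maximality of $C$,
\begin{equation}\label{e:closing}
\text{there is no closing path.}
\end{equation}

Let $P$ be the set of first vertices of the long segments, and let $Q$ be the set of their last vertices. These sets are disjoint. A vertex of $P\cup Q$ is \emph{insertable} if it is adjacent to both ends of some edge of $C$. Such an edge is never incident with $Y$.

\begin{lemma}\label{l:ends}
In Setting~\ref{setting}, the following statements hold. They also hold with $P$ and $Q$ interchanged.
\begin{enumerate}[\rm(1)]
\item The set $P$ is independent.
\item At most one vertex of $P$ is insertable.
\item A vertex of $P$ that is not insertable has at most one neighbor in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
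Reversing the orientation of $C$ interchanges $P$ and $Q$, so it suffices to prove the statements as written.

For (1) and (2), let $p,r\in P$ be distinct. Deleting $p^-p$ and $r^-r$ from $C$ leaves the paths $A=C[p,r^-]$ and $B=C[r,p^-]$. Together they contain every edge of $C$ incident with $Y$, and $p^-,r^-\in X$. If $p$ and $r$ were adjacent, then joining $A$ and $B$ by $pr$ would give a closing path. This proves (1).

For (2), suppose that $p$ and $r$ are adjacent to both ends of edges $e$ and $f$ of $C$, respectively. By (1), neither $e$ nor $f$ contains $p$ or $r$. In particular, both edges lie on $A\cup B$.

\medskip\noindent
\textbf{Case 1: $e=f$.}
By symmetry, we may assume that $e=xx^+$ lies on $A$. Follow $A$ backward from $r^-$ to $x^+$, pass to $p$, follow $A$ forward to $x$, pass to $r$, and follow $B$ to $p^-$. This is a closing path, contradicting \eqref{e:closing}.

\medskip\noindent
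\textbf{Case 2: $e\neq f$.}
The edges $pp^+$ and $rr^+$ lie in different long segments. Since $G$ is gapfree, there is an edge $ab$ with $a\in\{p,p^+\}$ and $b\in\{r,r^+\}$. Join $C[a,r^-]$ and $C[b,p^-]$ by $ab$. The resulting path runs from $r^-$ to $p^-$. It contains $e$, $f$ and every edge of $C$ incident with $Y$, and the only vertices of $C$ that it can miss are $p$ and $r$. Insert $p$ at $e$ if $p$ is missing, and insert $r$ at $f$ if $r$ is missing. We obtain a closing path, again a contradiction. This proves (2).

\medskip
For (3), suppose that $p\in P$ is not insertable and is adjacent to distinct vertices $q,q'\in Q$. Label them so that $p,q,q'$ occur in this order along $C$. Set $x=(q')^+\in X$, and choose a neighbor $y\in Y$ of $x$. The edges $xy$ and $pq$ are disjoint, and $y$ is adjacent to neither $p$ nor $q$. Since $G$ is gapfree, $x$ is adjacent to $p$ or to $q$. In the first case $p$ would be insertable at $q'x$. Hence $x$ is adjacent to $q$.

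Now concatenate the three paths
\[
C[q^+,q'],\qquad C[p,q],\qquad C[x,p^-]
\]
using the edges $q'p$ and $qx$. The result is a path on $V(C)$ with ends $q^+,p^-\in X$. The only edges of $C$ that were removed are $p^-p$, $qq^+$ and $q'x$, and none of them is incident with $Y$. So it is a closing path, contradicting \eqref{e:closing}.
\end{proof}

We now use toughness twice: once to find many long segments, and once to bound the independent set formed by their ends.

\begin{proof}[Proof of Proposition~\ref{p:maximal}]
Work in Setting~\ref{setting}, and let $s$ be the number of long segments. Then
\[
|P|=|Q|=s,\qquad |Y|=|X|-s+1,\qquad |X|\geq d(v)\geq2.
\]
Every vertex of $Y$ is isolated in $G-X$. If $s=0$, then $c(G-X)\geq|X|+1$, which is impossible. Thus $s\geq1$, and $G-X$ has a further component containing a long segment. Toughness gives $|X|\geq t(|Y|+1)=t(|X|-s+2)$, that is,
\begin{equation}\label{e:long}
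s\geq\Bigl(1-\frac1t\Bigr)|X|+2.
\end{equation}

Remove the insertable vertices from $P\cup Q$. By Lemma~\ref{l:ends}, at most two vertices are removed, and the remaining vertices induce a graph of maximum degree at most one. This graph is gapfree, so it has at most one edge. After removing at most one more vertex, we obtain an independent subset of $P\cup Q$ with at least $2s-3$ elements. Its union $Z$ with $Y$ is independent. By \eqref{e:long},
\[
|Z|\geq|Y|+2s-3=|X|+s-2\geq\Bigl(2-\frac1t\Bigr)|X|\geq2.
\]
Hence \eqref{e:independent} gives
\[
n\geq(t+1)\Bigl(2-\frac1t\Bigr)|X|\geq\frac{d(v)}{\theta(t)}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{t:add}.

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Since $\theta(3/2)=3/10$, Theorem~\ref{t:add} allows us to add all edges between vertices of degree greater than $3n/10$. We first check that the result is a split graph.

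\begin{lemma}\label{l:light}
Let $G$ be a $3/2$-tough gapfree graph. Then $L=\{x\in V(G): d(x)\leq 3n/10\}$ is independent.
\end{lemma}

\begin{proof}
Let $xy$ be an edge and set $W=V(G)\setminus(N(x)\cup N(y))$. By Lemma~\ref{l:cover}, $W\cup\{x\}$ is independent. If $W\neq\emptyset$, then \eqref{e:independent} gives $|W|+1\leq2n/5$. Thus $|W|<2n/5$ in all cases, and
\[
d(x)+d(y)\geq n-|W|>3n/5.
\]
So $x$ and $y$ are not both in $L$.
\end{proof}

Adding edges preserves $3/2$-toughness, so the theorem of Kratsch, Lehel and M\"uller \cite{KLM} applies to this split graph. To keep the paper self-contained, we prove the form of their result that we need.

\begin{lemma}\label{l:paths}
Let $G$ be a $3/2$-tough graph and let $L$ be an independent set. Then $L$ is covered by pairwise disjoint paths, none of which has an end in $L$.
\end{lemma}

\begin{proof}
We have $2|N(F)|\geq3|F|$ for every $F\subseteq L$. For $|F|=1$ this holds because $G$ is $2$-connected. For $|F|\geq2$ it holds because $c(G-N(F))\geq|F|$.

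Apply Hall's theorem to three copies of each vertex of $L$ and two copies of each vertex of $N(L)$. This gives a bipartite multigraph $M$ whose edges are copies of edges of $G$. In $M$, each vertex of $L$ has degree $3$ and each vertex of $N(L)$ has degree at most $2$. In particular, each vertex of $L$ has at least two distinct neighbors in $M$.

At each vertex of $L$, select two edges of $M$ leading to distinct neighbors. The selected edges form a disjoint union of paths and cycles, and no path ends in $L$. Make the selection so that the number of cycles is as small as possible.

Suppose that there is a cycle $D$. Choose $x\in V(D)\cap L$, and let $xw$ be the unselected edge of $M$ at $x$. Then $w$ lies on at most one selected edge. So $w\notin V(D)$, and $w$ is either uncovered or an end of a path. Replacing one selected edge at $x$ by $xw$ destroys $D$ and creates no cycle. This contradiction shows that the selected edges form the required paths.
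\end{proof}

The following split graphs, which go back to Chv\'atal \cite{Ch}, show that the constant cannot be improved.

\begin{example}\label{ex:sharp}
For $m\geq1$, take a clique $\{a_1,\ldots,a_{2m+1}\}$ and attach a leaf $b_i$ to each $a_i$. Then add a set $U$ of $m$ vertices, each adjacent to all other vertices. The resulting graph $H_m$ is split, and hence gapfree.

A Hamiltonian cycle would contain an edge from each $b_i$ to $U$. But a cycle has at most $2m$ edges meeting $U$, so $H_m$ is not Hamiltonian.

Every set whose deletion disconnects $H_m$ contains $U$. If it contains exactly $k$ of the vertices $a_i$, then its deletion leaves at most $\min\{k+1,2m+1\}$ components. Since
\[
\frac{m+k}{\min\{k+1,2m+1\}}\geq\frac{3m}{2m+1},
\]
the graph $H_m$ is $\frac{3m}{2m+1}$-tough. These numbers tend to $3/2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $G$ be a $3/2$-tough gapfree graph, and let $L$ be the independent set of Lemma~\ref{l:light}. Let $G^+$ be obtained from $G$ by making $K=V(G)\setminus L$ a clique.

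By Lemma~\ref{l:paths}, $L$ is covered by disjoint paths with ends in $K$. Regard each uncovered vertex of $K$ as a path with one vertex. Since $K$ is a clique of $G^+$, all these paths can be joined into a Hamiltonian cycle of $G^+$. Every new edge joins two vertices of degree greater than $3n/10=\theta(3/2)n$ in $G$. Therefore $G$ is Hamiltonian by Theorem~\ref{t:add}.

Example~\ref{ex:sharp} shows that $3/2$ cannot be lowered.
\end{proof}

\section{Further directions}\label{s:future}

Theorem~\ref{t:add} also has content below the threshold $3/2$. Taking $G^+$ to be complete, it shows that a $t$-tough gapfree graph with minimum degree greater than $\theta(t)n$ is Hamiltonian. For fixed $t>1$ and large $n$, this hypothesis is weaker than the bound $n/(t+1)-1$ that suffices for arbitrary $t$-tough graphs \cite{BBHV}.

\begin{question}
For $1<t<3/2$, what is the smallest constant that can replace $\theta(t)$ in Theorem~\ref{t:add}?
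\end{question}

One can also ask for a stronger conclusion just above the threshold.

\begin{question}
If a gapfree graph is $t$-tough for some $t>3/2$, are any two of its vertices the ends of a Hamiltonian path?
\end{question}

Gapfree graphs are the graphs with induced matching number at most one. Our proof uses this bound in Lemmas~\ref{l:link}, \ref{l:component}, \ref{l:ends} and \ref{l:light}, and in the final count in Section~\ref{s:maximal}.

\begin{question}
For each $k\geq2$, is there a constant $t_k$ such that every $t_k$-tough graph on at least three vertices with induced matching number at most $k$ is Hamiltonian?
\end{question}

\end{document}
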